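# The Least-Squares Version of Variational Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the vanishing of one derivative of the variational approximant by a least-squares condition on many of its values. The resulting prescription has a unique solution and needs no strong-coupling exponent as input. Suppose that a function is analytic in the cut coupling plane, with factorial remainder bounds, and that its convergent strong-coupling expansion contains $O(\nu^r)$ exponents below $\nu$. We prove that $N$ weak-coupling coefficients then give the strong-coupling limit with error $\exp(-cN^{r/(4r-2)})$. No method improves this power of $N$, even if it is given all the exponents. By contrast, the highest-derivative version converges only like a power of $N$ once a single exponent is not a multiple of its parameter $q$. For the anharmonic oscillator we obtain the leading coefficient and both exponents with error $\exp(-N^\gamma)$, for every $\gamma<2/3$.

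## I. Introduction

In quantum mechanics and in the theory of critical phenomena, one often needs the limit $g\to\infty$ of a function known only through a divergent series $f(g)\sim\sum_n c_ng^n$. Kleinert's variational perturbation theory [1], which is closely related to the order-dependent mappings of Seznec and Zinn-Justin [2], is designed for this task.

For a function with a finite limit $b_0$ the method runs as follows. One substitutes $g=w\zeta(1-\zeta)^{-1/q}$, expands in $\zeta$ and truncates:

$$
f^N(g)=\sum_{k=0}^NP_k\zeta^k,\qquad P_0=c_0,\qquad P_k=\sum_{n=1}^kc_nw^n\binom{k-n-1+n/q}{k-n}. \tag{1.1}
$$

At $\zeta=1$ this becomes

$$
b_0^N(w)=\sum_{n=0}^Nc_nw^n\binom{N-n+n/q}{N-n}. \tag{1.2}
$$

The parameter $q$ should equal the exponent $\Omega$ of an expansion $f=\sum_jb_jg^{-j\Omega}$, and $w$ is fixed by the principle of minimal sensitivity [3]. Hamprecht and Pelster [4] compared the conditions $\partial_w^kb_0^N=0$ numerically and recommended the highest derivative. They stressed the case of unknown $\Omega$, which they treated self-consistently, and applied the method to superfluid helium.

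For the oscillator, with the exact exponents and $w\propto1/N$, Guida, Konishi and Suzuki proved an error bound $\exp(-cN^{1/3})$ [5]; see also [6]. In general one expects $\exp(-cN^{1-\Omega})$, where $1-\Omega\approx0.2$ for helium [1,7]. A wrong exponent spoils the convergence [8], and in field theory further exponents unrelated to $\Omega$ are expected [9]. Yamada has cancelled a few unknown powers numerically by combining higher derivatives [10]. We know of no convergence proof for these procedures when the exponents are unknown.

We consider functions that are real for $g>0$ and have two properties, with constants $K\ge1$ and $a,R>0$.

**(W)** The function $f$ is analytic for $|\arg g|<\pi$, and there

$$
\Big|f(g)-\sum_{n<k}c_ng^n\Big|\le Ka^kk!\,|g|^k,\qquad k=0,1,2,\dots \tag{1.3}
$$

**(S)** For $g\ge R$,

$$
f(g)=b_0+\sum_{\nu\in\Lambda}b_\nu g^{-\nu},\qquad |b_0|+\sum_{\nu\in\Lambda}|b_\nu|R^{-\nu}\le K. \tag{1.4}
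$$

Here $\Lambda$ is a set of positive numbers, and the number $n(\nu)$ of its elements in $(0,\nu]$ is finite for every $\nu$. If $\Lambda$ consists of sums of $r$ basic exponents, repetitions allowed, then $n(\nu)\le D\nu^r$ for some $D$.

In Section III we construct an estimate $\hat b^N$ from $c_0,\dots,c_N$, $a$ and $R$ alone. It uses no information about $\Lambda$.

**Theorem 1.** *Let $f$ satisfy (W) and (S), with $n(\nu)\le D\nu^r$ for all $\nu>0$ and some $r\ge1$. Then*

$$
|\hat b^N-b_0|\le\exp\!\big(-cN^{r/(4r-2)}\big)\qquad(N\ge N_0), \tag{1.5}
$$

*where $c>0$ depends only on $aR$, $D$ and $r$, and $N_0$ depends in addition on $K$.*

**Theorem 2.** *Let $r\ge1$. Suppose that $1\in\Lambda$, that $\Lambda+1\subset\Lambda$, and that for some $G$ the set $\Lambda$ meets every interval $[\nu,\nu+G\nu^{1-r}]$ with $\nu\ge1$. Fix $K,a,R$. There is a constant $C$ such that, for all large $N$, every estimate based on $c_0,\dots,c_N$ has error at least $\exp(-CN^{r/(4r-2)})$ for some $f$ satisfying (W) and (S). This holds even if the estimate depends on $\Lambda$.*

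The table compares the rates. Its middle column refers to $1/2<q<1$, and the power laws are derived in Section II.

| Strong-coupling exponents | Approximant (1.2) | Least-squares version |
|---|---|---|
| multiples of $\Omega$ | $\exp(-cN^{1-\Omega})$ if $q=\Omega$ | $\exp(-cN^{1/2})$ |
| finitely many families $\omega_i+j\Omega$ | generically a power of $N$ | $\exp(-cN^{1/2})$ |
| two basic exponents | generically a power of $N$ | $\exp(-cN^{1/3})$ |
| $r$ basic exponents | generically a power of $N$ | $\exp(-cN^{r/(4r-2)})$ |

All results are asymptotic. The constants are not optimized, and no numerical computations are reported.

## II. The Highest-Derivative Version with a Second Exponent

The rule used in [4] for critical exponents is $\partial_w^{N-1}b_0^N=0$, that is,

$$
w_N=-\frac{c_{N-1}}{c_N}\,\frac{N-1+q}{Nq}. \tag{2.1}
$$

If $c_N/c_{N-1}\sim-a_*N$, then $aNw_N\to a/(qa_*)$. For $q>1/2$ this limit is smaller than $e$ whenever (W) holds with some $a\le ea_*/2$. The next statement then applies to (2.1).

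**Proposition 1.** *Let $f$ satisfy (W) and (S). Let $1/2<q<1$ and $aNw_N\to\mu\in(0,e)$. Suppose that $\nu$ is the smallest exponent with $b_\nu\ne0$ that is not an integer multiple of $q$. Then*

$$
b_0^N(w_N)-b_0\sim\frac{b_\nu}{\Gamma(1-\nu/q)}\Big(\frac a\mu\Big)^{\nu}N^{-\nu(1-q)/q}. \tag{2.2}
$$

*Proof.* We adapt the usual contour argument of singularity analysis [11]. Subtracting a constant, we may assume $b_0=0$. Write $w=w_N$ and $\kappa=q-1/2$, and let $\mathcal C$ be the closed curve $t=e^{(\kappa\pm i)\phi}$, $0\le\phi\le\pi$.

On its upper half, the law of tangents gives

$$
-\arg(1-t)=\frac{\pi-\phi}2+\arctan\Big(\tanh\frac{\kappa\phi}2\,\cot\frac\phi2\Big)<q(\pi-\phi)\qquad(0<\phi<\pi).
$$

At fixed $\arg t$ the left side increases with $|t|$. Hence $g(t)=wt(1-t)^{-1/q}$ maps the interior of $\mathcal C$, slit along the negative axis, into the cut plane.

We use the remainder formula (7.1) of the Appendix and let $\zeta\to1$. By (7.2), the slit contributes $O\big((aw)^{N+1}(N+1)!\big)$, which is exponentially small because $\mu<e$. Up to this term,

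$$
b_0^N=\frac1{2\pi i}\int_{\mathcal C}\frac{f(g(t))\,dt}{t^{N+1}(1-t)}.
$$

By (S) and the boundedness of $f$, there is $\nu_+>\nu$ such that

$$
f(g)=\sum_{\nu'\le\nu}b_{\nu'}g^{-\nu'}+O(|g|^{-\nu_+})
$$

throughout the cut plane. On $\mathcal C$ we have $|t|^{-N}=e^{-\kappa N\phi}$, and $|1-t|$ is comparable to $\phi$. The last term therefore contributes $O\big((N^{1/q}w)^{-\nu_+}\big)$.

For each power $g^{-\nu'}$, we deform $\mathcal C$ onto the cut $[1,\infty)$, with an exponentially small error from the negative axis. The resulting beta integral is

$$
w^{-\nu'}\frac{\Gamma(N+1+\nu'-\nu'/q)}{\Gamma(1-\nu'/q)\,\Gamma(N+1+\nu')}.
$$

It vanishes if $\nu'/q$ is an integer. For $\nu'=\nu$ it is asymptotic to $(N^{1/q}w)^{-\nu}/\Gamma(1-\nu/q)$, which gives (2.2). ∎

Thus tuning $q$ removes one family of powers, and any power outside that family reduces the convergence to an algebraic rate.

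## III. The Least-Squares Version

We now use the approximant (1.1) only at finite coupling, with $q=1/2$ and $w=1/(aN)$. Put

$$
x=\log\frac gR,\qquad \xi=\frac{x-1}{x+1},\qquad \tilde F(x)=f^N(Re^x),\qquad L=\Big\lfloor\frac19\sqrt{\frac N{aR}}\Big\rfloor. \tag{3.1}
$$

The prescription has three steps.

**Step 1.** Let $y(x)$ be the Taylor polynomial of $\tilde F$ in $\xi$ of degree $L$. The position $x$ is our variational parameter. As $x$ grows, $y(x)$ first approaches $b_0$ and later ceases to be reliable.

**Step 2.** For each integer $m$ with $\log L\le m\le L/18$, set

$$
X=\frac L{6m},\qquad \delta=e^{-3m},\qquad x_j=X\Big(1+\frac jm\Big),\qquad y_j=y(x_j)\quad(0\le j\le2m).
$$

For real weights $u_0,\dots,u_m$ with $\sum_iu_i=1$, write $(uy)_j=\sum_iu_iy_{i+j}$. Choose the weights that minimize the sensitivity

$$
S(u)=\sum_{j=1}^m\big[(uy)_j-(uy)_0\big]^2+\delta^2\sum_{i=0}^mu_i^2, \tag{3.2}
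$$

and put $B_m=(uy)_0$. The minimizer is unique. With $H_{ji}=y_{i+j}-y_i$, it is the vector $(H^TH+\delta^2)^{-1}(1,\dots,1)^T$, normalized to have sum one.

**Step 3.** Take the largest $m$ in this range such that $|B_m-B_l|\le e^{-l}$ for all integers $l$ with $\log L\le l\le m$. The estimate $\hat b^N$ is this $B_m$.

The ingredients are known from other settings. Conformal re-expansion is a standard tool for divergent series [2,12]. Step 2 is a regularized Shanks transformation of the type studied by Scieur, d'Aspremont and Bach [13]. Its analysis below borrows the comparison with an ideal filter from adaptive denoising [14]. Step 3 is Lepski's selection rule [15]. What is new is the placement of the points $x_j$, the resulting dependence of the rate on $r$, and the proof that this dependence is optimal.

The three steps can be applied to any function $\tilde F$ and any large integer $L$. We state the error bound in this generality.

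**Proposition 2.** *Let $F(x)=b_0+\sum_{\nu\in\Lambda}\beta_\nu e^{-\nu x}$ have real coefficients, with $|b_0|+\sum|\beta_\nu|\le K$ and $K\ge1$. Let $\tilde F$ be analytic on the disc $|\xi|\le1/3$ and real on its real diameter, and suppose that $|\tilde F-F|\le e^{-3L}$ on this disc. Let $m$ be an integer in $[\log L,L/18]$ such that*

$$
n(\nu)\le\frac{L}{18m}\,\nu\qquad\text{for }0<\nu\le M:=\frac{18m^2}L. \tag{3.3}
$$

*If $L\ge L_0(K)$, the result of Steps 1–3 differs from $b_0$ by at most $2e^{-m}$.*

*Proof.* We first bound the error of the samples. The half-plane $\operatorname{Re}x>0$ corresponds to $|\xi|<1$, so the Taylor coefficients of $F$ in $\xi$ are bounded by $K$. The $k$th coefficients of $F$ and $\tilde F$ differ by at most $3^ke^{-3L}$. For real $x\ge1$ we have $0\le\xi\le e^{-2/x}$ and $1/(1-\xi)\le x$. Hence

$$
|y(x)-F(x)|\le\tfrac32e^{-L}+Kx\,e^{-2L/x}.
$$

The points $x_j$ lie in $[X,3X]$, with $X\ge3$. Since $L\le e^m$, the right side is at most $K\delta$ at these points. The terms of $F$ with $\nu>M$ contribute at most $Ke^{-MX}=K\delta$. Therefore

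$$
y_j=b_0+\sum_{\nu\le M}\beta_\nu e^{-\nu x_j}+\epsilon_j,\qquad|\epsilon_j|\le2K\delta. \tag{3.4}
$$

Next we construct comparison weights. Let $h=X/m=3/M$ be the spacing of the points, and define $v_0,\dots,v_m$ by

$$
\sum_iv_iz^i=\prod_{\nu\in\Lambda,\ \nu\le M}\frac{z-e^{-\nu h}}{1-e^{-\nu h}}.
$$

The degree is at most $m$ by (3.3). These weights have sum one and annihilate the sum over $\nu$ in (3.4). Also by (3.3), the $j$th exponent in the product is at least $jM/m$. It follows that

$$
\log\sum_i|v_i|\le\sum_{j\ge1}\log\coth\frac{3j}{2m}\le\frac{2m}3\int_0^\infty\log\coth t\,dt=\frac{\pi^2m}{12}.
$$

Thus $\sum|v_i|\le V:=e^{5m/6}$, and

$$
|(vy)_j-b_0|\le2K\delta V\qquad(0\le j\le m). \tag{3.5}
$$

The minimizer $u$ of (3.2) therefore satisfies $S(u)\le S(v)\le17mK^2\delta^2V^2$. The two terms of (3.2) give, respectively,

$$
|(uy)_j-(uy)_0|\le5\sqrt m\,K\delta V,\qquad\sum_i|u_i|\le8mKV. \tag{3.6}
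$$

Since $\sum_jv_j(uy)_j=\sum_iu_i(vy)_i$, we have the identity

$$
B_m-b_0=\sum_jv_j\big[(uy)_0-(uy)_j\big]+\sum_iu_i\big[(vy)_i-b_0\big].
$$

Inserting (3.5) and (3.6) yields

$$
|B_m-b_0|\le21mK^2\delta V^2=21mK^2e^{-4m/3}\le\tfrac12e^{-m}. \tag{3.7}
$$

The last inequality holds for all $m\ge\log L$ once $L\ge L_0(K)$.

Finally, (3.3) remains true when $m$ is decreased. So (3.7) holds for every smaller $l$ in the range, and $m$ passes the test of Step 3. The selected index is then at least $m$, and the selected value lies within $e^{-m}$ of $B_m$. ∎

*Proof of Theorem 1.* By (S), the function $F(x)=f(Re^x)$ has the form required in Proposition 2. The disc $|\xi|\le1/3$ is the disc $|x-5/4|\le3/4$, on which

$$
\operatorname{Re}g^{-1/2}\ge R^{-1/2}e^{-1}\cos(3/8)>0.34\,R^{-1/2}.
$$

Lemma 1 of the Appendix, with $q=1/2$ and $g_1^{-1/2}=0.005\,R^{-1/2}$, gives $|\tilde F-F|\le e^{-3L}$ there for large $N$.

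We may assume $D\ge1$. Condition (3.3) holds if $DM^r\le m$, and hence for

$$
m=\Big\lfloor D^{-1/(2r-1)}(L/18)^{r/(2r-1)}\Big\rfloor. \tag{3.8}
$$

For large $N$ this integer lies in $[\log L,L/18]$. It grows like $N^{r/(4r-2)}$, and (1.5) follows. ∎

## IV. Determination of the Exponents

Suppose now that the leading power is also unknown:

$$
f(g)=g^s\Big(b_0+\sum_\nu b_\nu g^{-\nu}\Big),\qquad b_0\ne0. \tag{4.1}
$$

We assume absolute convergence for large $g$, and that the exponents are sums of unknown numbers $\Omega=\omega_1<\dots<\omega_r$, with $b_\Omega\ne0$. In the notation of [4], $s=pq$ and $\Omega=q$. We require (1.3) only on bounded parts of the cut plane, with $K$ allowed to depend on the part.

No self-consistency equation is needed. Define

$$
G_1=\frac{gf'(g)}{f(g)},\qquad G_2=\frac{f(g)^2}{f(g^2)},\qquad G_3=-1-\frac{gG_1''(g)}{G_1'(g)}. \tag{4.2}
$$

These functions tend to $s$, $b_0$ and $\Omega$, respectively.

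**Theorem 3.** *Fix a sufficiently large $R\ge1$ and put $L=\lfloor\sqrt{N/a}/(40R)\rfloor$. Replace $f$ by $f^N$ in (4.2) and apply Steps 1–3 to each of the three functions. For large $N$, the results differ from $s$, $b_0$ and $\Omega$ by at most $\exp(-cN^{r/(4r-2)})$, with some $c>0$.*

*Proof.* Series in powers of $1/g$ with real exponents form a Banach algebra under the norm in (1.4). They may be differentiated after $R$ is increased. A series with nonzero constant term is invertible for large $R$, because the norm of its remaining terms tends to zero.

It follows that $G_1$ and $G_2$ satisfy (S), with exponents generated by $\omega_1,\dots,\omega_r$. The function $g^{1+\Omega}G_1'$ has the nonzero constant term $\Omega^2b_\Omega/b_0$. Its exponents are generated by the $r$ numbers $\omega_1,\omega_2-\omega_1,\dots,\omega_r-\omega_1$, and the same is then true of $G_3$. In all three cases $n(\nu)\le D\nu^r$ for some $D$, and the denominators have no zeros for $|g|\ge R$.

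On a neighbourhood of the disc $|\xi|\le1/3$, both $\operatorname{Re}g^{-1/2}$ and $\operatorname{Re}g^{-1}$ exceed $0.09/R$. Apply Lemma 1, with large $g_1$, at the points $g$ and $g^2$, and use Cauchy's estimates for the derivatives. This shows that each $G_i$ is approximated on the disc within $e^{-3L}$ for large $N$. Proposition 2 and (3.8) complete the proof. ∎

The test case of [4] is the ground-state energy $E(g)$ of $\frac12p^2+\frac12x^2+gx^4$. We use three published facts.

1. $E$ is analytic in the cut plane [16].
2. $E=g^{1/3}\sum_jb_jg^{-2j/3}$ converges for large $g$ [17]. Here $b_0>0$ and $b_1=\frac12\langle x^2\rangle>0$, with the expectation taken in the pure quartic ground state.
3. For each $\theta<3\pi/2$ there are $g_1,K,a$ such that $E$ is analytic and obeys (1.3) for $|\arg g|<\theta$, $|g|<g_1$ [17,18].

The wider sector in the third fact gives a faster rate than Theorem 3.

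**Corollary.** *Let $\gamma<2/3$. The numbers $s=1/3$, $\Omega=2/3$ and $b_0$ of the oscillator are obtained from $c_0,\dots,c_N$ with error at most $\exp(-N^\gamma)$ for large $N$, without using the values of the exponents.*

*Proof.* Choose the mapping parameter $q\in(1/3,1/2]$ with $1-q>\gamma$, and take $\theta=\pi/(2q)$. Put $g_*=g_1/2$. The variable $\eta=(\sqrt g-\sqrt{g_*})/(\sqrt g+\sqrt{g_*})$ maps the cut plane onto the unit disc. Lemma 1 gives $|E^N-E|\le\exp(-c'N^{1-q})$ on some disc $|\eta|\le\rho_0$.

The points used in the proof of Theorem 3 lie in a disc $|\eta|\le\rho_1$, where we may take $\rho_0<\rho_1<\rho_2<1$. On that disc, the Taylor polynomial of $E^N$ in $\eta$ of degree $J$ differs from $E$ by at most

$$
C(\rho_1/\rho_0)^J\exp(-c'N^{1-q})+C(\rho_1/\rho_2)^J.
$$

For $J=\lfloor\epsilon N^{1-q}\rfloor$ with small $\epsilon$, this is at most $\exp(-c''N^{1-q})$. Use this polynomial in place of $f^N$, with $L=\lfloor c''N^{1-q}/4\rfloor$. Since $r=1$, the integer (3.8) is proportional to $L$. ∎

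This improves on the rate $\exp(-cN^{1/3})$ of [5], which requires both exponents as input.

## V. Critical Exponent $\alpha$ for Liquid Helium

In [4] the specific-heat exponent is computed from the limit $\eta_m$ of a series in the bare coupling, through

$$
\alpha=2-\frac3{2-\eta_m}.
$$

Properties (W) and (S) have not been proved for this series, so the statements of this section are conditional on them.

If only multiples of $\Omega\approx0.79$ occur, Theorem 1 replaces the expected error $\exp(-cN^{0.21})$ by $\exp(-cN^{1/2})$, and $\Omega$ need not be known.

The confluent singularities discussed in [9] would add further exponents, among them $2-\eta_m\approx1.49$. If this term is present, Proposition 1 with $q=\Omega$ gives an error of order $N^{-0.40}$. Theorem 1 gives $\exp(-cN^{1/3})$ for these two basic exponents. For every finite $r$, the power $r/(4r-2)$ exceeds $1/4$ and hence also $1-\Omega$.

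The seven known orders are far too few for the constants of Section III. We therefore propose no new numerical value of $\alpha$.

## VI. Quality Check for the Least-Squares Version

We first exhibit sets $\Lambda$ to which Theorems 1 and 2 both apply. For any real $r\ge1$, take

$$
\Lambda=\bigcup_{k\ge0}\Big(2^{-\lfloor k(r-1)\rfloor}\mathbb Z\cap[2^k,2^{k+1})\Big).
$$

It has $n(\nu)\le2\nu^r$ and satisfies the hypotheses of Theorem 2 with $G=2^r$.

For integer $r\ge2$ one may also take all sums of the $r$ basic exponents $2^{i/r}$, $0\le i<r$. To see this, let $\|\cdot\|$ denote the distance to the nearest integer. The norm of a nonzero algebraic integer has modulus at least one, so

$$
\Big\|\sum_{i=1}^{r-1}k_i2^{i/r}\Big\|\ge c\max|k_i|^{1-r}
$$

for nonzero integer vectors. By the transference theorem [19], every real number is then within $CQ^{1-r}$ of such a sum modulo one, with $|k_i|\le CQ$, for every $Q\ge1$. Take $Q$ to be a small multiple of $\nu$, and shift the $k_i$ to make them nonnegative. This gives the gap condition of Theorem 2.

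The power of $N$ in (1.5) is therefore optimal for every $r$, and ignorance of the exponents costs at most a change of the constant $c$.

*Proof of Theorem 2.* Rescaling $g$, we may assume $R=1$. We construct $f$ satisfying (W) and (S) with

$$
c_0=\dots=c_N=0,\qquad b_0\ge\exp\!\big(-CN^{r/(4r-2)}\big).
$$

This suffices, because any estimate takes the same value on $f$ and $-f$.

Consider the function

$$
\varphi(g)=\frac4{\big(\sqrt{1+4g}+\sqrt{1+8g}\big)^2},\qquad\varphi(0)=1.
$$

In the cut plane the two roots lie in the same closed quadrant, and $|1+4g|+|1+8g|\ge1/2$. Hence $|\varphi|\le8<e^3$. The function $g\varphi$ is analytic in $1/g$ for $|1/g|\le2$, where it has no zeros and has modulus less than one. Thus $\varphi^\nu$ has an expansion in the powers $g^{-\nu-j}$, $j\ge0$, whose coefficients have absolute sum at most 2. Fix $\rho_0<1/8$ such that $|\log\varphi|\le e^{-7}$ for $|g|\le\rho_0$.

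For a large integer $J$, take $d_\nu$ and $Y$ from Lemma 2 of the Appendix, and set

$$
\Phi(g)=\sum_\nu d_\nu\varphi(g)^\nu.
$$

Then $|\Phi|\le Y$ in the cut plane. Moreover, $\Phi$ satisfies (S) with constant $2Y$, with exponents in $\Lambda$, and with limit $d_0=1$.

Expand $\varphi^\nu$ in powers of $\nu\log\varphi$. The first $J$ terms cancel in $\Phi$ by (7.4). Since $\nu\le J$ and $Y\le e^{4J}$,

$$
|\Phi(g)|\le Y\sum_{j\ge J}\frac{(e^{-7}J)^j}{j!}\le2Ye^{-6J}\le e^{-J}\qquad(|g|\le\rho_0). \tag{6.1}
$$

Treating $|g|\le\rho_0/2$ and $|g|>\rho_0/2$ separately, we find that the $k$th Taylor remainder of $\Phi$ is at most $3Y(2|g|/\rho_0)^k$. So $\Phi$ satisfies (W) with constant $3Ye^{2/(a\rho_0)}$.

By (6.1), the Taylor coefficients of $e^J\Phi$ are bounded by $\rho_0^{-n}$. Lemma 3 provides a function $\Psi$ with the same coefficients through order $N$, which satisfies (W) and (S) with constant $e^{C_1\sqrt N}$ and integer exponents. Choose $J=\lceil(C_1+1)\sqrt N\rceil$, so that $e^{-J}\Psi$ has constant at most $1/2$. Then

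$$
f=\frac{\Phi-e^{-J}\Psi}{C_2Y},\qquad C_2=3e^{2/(a\rho_0)}+1,
$$

satisfies (W) and (S) with constant $1\le K$. Its coefficients $c_0,\dots,c_N$ vanish, and $b_0\ge1/(2C_2Y)$. The bound $\log Y\le CJ^{r/(2r-1)}$ completes the proof. ∎

Theorem 2 is a worst-case statement for the cut plane. It does not conflict with the Corollary, which uses a larger domain of analyticity.

## VII. Appendix

We begin with the remainder of (1.1), following the contour method of [5]. Put $g(t)=wt(1-t)^{-1/q}$ and $\psi(t)=f(g(t))$. Let $\mathcal C$ be a closed curve around $0$ and $\zeta$ that crosses the negative axis at $-\rho$. Suppose that $\psi$ is bounded and analytic in the interior slit along $[-\rho,0]$, and that $\zeta$ is not on the slit.

By (1.3), the function $t^{-N-1}\big[\psi(t)-\sum_{k\le N}P_kt^k\big]$ is bounded there. Apply Cauchy's formula to it. The polynomial part has no jump across the slit, and its integral over $\mathcal C$ vanishes. Hence

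$$
f(g)-f^N(g)=\frac{\zeta^{N+1}}{2\pi i}\left[\int_{\mathcal C}\frac{\psi(t)\,dt}{t^{N+1}(t-\zeta)}+\int_{-\rho}^0\frac{\psi(t+i0)-\psi(t-i0)}{t^{N+1}(t-\zeta)}\,dt\right]. \tag{7.1}
$$

The boundary values exist almost everywhere by Fatou's theorem. On the slit, $g(t)$ is negative and $|g(t)|\le w|t|$. Thus (1.3) gives

$$
|\psi(t+i0)-\psi(t-i0)|\le2K(N+1)!\,(aw|t|)^{N+1}. \tag{7.2}
$$

**Lemma 1.** *Let $0<q\le1/2$. Suppose that $f$ is analytic and obeys (1.3) for $|\arg g|<\pi/(2q)$, $|g|<g_1$. Take $w=1/(aN)$. On compact subsets of the part of this sector where $\operatorname{Re}g^{-q}>g_1^{-q}$,*

$$
|f^N(g)-f(g)|\le\exp\!\Big(-a^{-q}N^{1-q}\big[\operatorname{Re}g^{-q}-g_1^{-q}-o(1)\big]\Big). \tag{7.3}
$$

*The term $o(1)$ depends only on $K,a,q,g_1$ and the compact set.*

*Proof.* Take for $\mathcal C$ the circle of radius $\rho=1-(w/g_1)^q$, inside which $|g(t)|<g_1$. In the upper half of the unit disc, $\arg t-2\arg(1-t)<\pi$. Since $q\le1/2$, this implies $|\arg g(t)|<\pi/(2q)$, and the lower half is symmetric. So (7.1) applies.

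The value of $\zeta$ belonging to $g$ is $1-(w/g)^q(1+o(1))$. By (7.2), the second integral in (7.1) is $O(K)$. The first is $O\big(K\rho^{-N}/(\rho-|\zeta|)\big)$, where $\rho-|\zeta|$ is of order $w^q$. Finally,

$$
N\log\frac{|\zeta|}\rho=-Nw^q\big[\operatorname{Re}g^{-q}-g_1^{-q}+o(1)\big].
$$

This proves (7.3). ∎

The next lemma rests on a bound for polynomials controlled on a discrete set, in the spirit of [20].

**Lemma 2.** *Let $\Lambda$ be as in Theorem 2. For every large integer $J$ there are real numbers $d_\nu$, indexed by $\{0\}\cup(\Lambda\cap(0,J])$, such that $d_0=1$ and*

$$
\sum_\nu d_\nu\nu^j=0\quad(0\le j<J),\qquad Y:=\sum_\nu|d_\nu|e^{3\nu}\le\min\big(e^{4J},\,e^{CJ^{r/(2r-1)}}\big). \tag{7.4}
$$

*Proof.* For $r=1$, take $d_\nu=(-1)^\nu\binom J\nu$ on the integers. Then $Y=(1+e^3)^J$.

Let $r>1$, and put $l=\lceil C_3J^{r/(2r-1)}\rceil$ with a large constant $C_3$. Note that $l=o(J)$. By the Hahn–Banach theorem, it suffices to prove the following. If $P$ is a real polynomial of degree less than $J$ with $|P(\nu)|\le e^{3\nu}$ on $\Lambda\cap(0,J]$, then $|P(0)|\le2(6e)^l$.

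The trigonometric polynomial

$$
T(t)=P(J\sin^2t)\cos^{6J}t
$$

has degree at most $8J$, and $T(0)=P(0)$. Call $t$ a node if $J\sin^2t\in\Lambda$. Since $(1-\nu/J)^{3J}\le e^{-3\nu}$, we have $|T|\le1$ at every node.

Let $\sigma=1/(100J)$ and $t_0=l\sigma$, so that $t_0\to0$. The map $t\mapsto J\sin^2t$ sends each interval of length $\sigma$ in $[t_0,\pi/2-t_0]$ onto an interval of length at least $l/(10^4J)$. That interval lies above $l^2/(2\cdot10^4J)$, a quantity which tends to infinity. For large $C_3$,

$$
\frac l{10^4J}\ge G\Big(\frac{l^2}{2\cdot10^4J}\Big)^{1-r}.
$$

Hence each of these intervals of length $\sigma$ contains a node.

Let $|T|$ attain its maximum $\|T\|$ at $t_*\in[0,\pi/2]$. One of the intervals $[t_*+t_0,t_*+3t_0]$ and $[t_*-3t_0,t_*-t_0]$ lies in $[t_0,\pi/2-t_0]$. Divide it into $2l$ pieces of length $\sigma$ and pick a node in every second piece. We obtain $t_1<\dots<t_l$ with

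$$
|t_i-t_j|\ge|i-j|\sigma,\qquad|t_i-t_*|\le3l\sigma.
$$

Lagrange interpolation at these nodes, together with Bernstein's inequality $\|T^{(l)}\|\le(8J)^l\|T\|$, gives

$$
\|T\|\le\sum_{i=1}^l\frac{(3l)^{l-1}}{(i-1)!\,(l-i)!}+\frac{(24Jl\sigma)^l}{l!}\|T\|\le(6e)^l+(0.24\,e)^l\|T\|.
$$

The last factor is at most $1/2$ for $l\ge2$. Hence $|P(0)|\le\|T\|\le2(6e)^l$. ∎

**Lemma 3.** *Fix $a,\rho_0>0$. Let $\gamma_0,\dots,\gamma_N$ be real, with $|\gamma_n|\le\rho_0^{-n}$ and $N\ge1$. There is a function $\Psi$ whose weak-coupling coefficients begin with these numbers and which satisfies (W) and (S) with $R=1$, integer exponents and constant $e^{C_1\sqrt N}$. Here $C_1$ depends only on $a$ and $\rho_0$.*

*Proof.* Define a linear functional on polynomials of degree less than $N$ by $\ell(t^n)=(-1)^n\gamma_{n+1}$. Cauchy's estimates give

$$
|\ell(Q)|\le2\rho_0^{-1}\max_{|t|=2/\rho_0}|Q(t)|.
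$$

Put $\lambda=12/a$ and $\tau=\lambda(t-2)$. Let $\ell_k$ be the value of $\ell$ on the Laguerre polynomial $L_k^{(1)}(\tau)$. The explicit series of this polynomial shows that $|L_k^{(1)}(\tau)|\le(k+1)e^{2\sqrt{k|\tau|}}$ for complex $\tau$. Hence $|\ell_k|\le e^{C\sqrt N}$ for $k<N$.

Now set

$$
\varrho(t)=\lambda\tau e^{-\tau}\sum_{k<N}\frac{\ell_k}{k+1}L_k^{(1)}(\tau),\qquad\Psi(g)=\gamma_0+\int_2^\infty\frac{g\,\varrho(t)\,dt}{1+gt}.
$$

By orthogonality, $\int_2^\infty t^n\varrho\,dt=\ell(t^n)$ for $n<N$. So $\Psi$ has the prescribed coefficients.

For $\tau\ge0$ and $j\ge0$ one has $|L_k^{(j)}(\tau)|\le\binom{k+j}ke^{\tau/2}$ [21]. Together with $dL_k^{(1)}/d\tau=-L_{k-1}^{(2)}$, this gives

$$
|\varrho(t)|+|\varrho'(t)|\le e^{C\sqrt N}e^{-\lambda t/3}\quad(t\ge2),\qquad\varrho(2)=0. \tag{7.5}
$$

Since $t\ge2$, expansion of the integrand in $1/g$ proves (S).

For (W), put $z=-1/g$. Then $\Psi=\gamma_0+\int\varrho\,dt/(t-z)$, and for $k\ge1$ the remainder in (1.3) is

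$$
(-1)^{k-1}g^k\left[\int_2^\infty t^{k-1}\varrho\,dt-\int_2^\infty\frac{t^k\varrho\,dt}{t-z}\right].
$$

For a Lipschitz function $W$ on the real line, splitting the integral at $|t-\operatorname{Re}z|=1$ shows that

$$
\left|\int\frac{W(t)\,dt}{t-z}\right|\le2\|W'\|_\infty+\pi\|W\|_\infty+\|W\|_1.
$$

Apply this to $W=t^k\varrho$, extended by zero for $t<2$. Use (7.5) and $t^ke^{-\lambda t/6}\le k!\,(a/2)^k$. For every $k\ge0$, the remainder is then at most

$$
e^{C\sqrt N}(k+1)\,k!\,(a/2)^k|g|^k\le e^{C\sqrt N}a^kk!\,|g|^k,
$$

after enlarging $C$. ∎
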